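\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\mol}{\mathrm{mol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Level sets and weak factorization]{Level sets and weak factorization\\ for Hardy-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonami and Grellier on the weak factorization of holomorphic Hardy-Orlicz spaces with one factor in $\BMOA$. A reproducing formula for $f$ is cut along the level sets of $|f|$. The pieces are molecules, and their sizes are controlled by the plurisubharmonic functions $\log(1+|f|^2/\lambda^2)$. No atomic decomposition is needed. The proof works for every lower type, in the unit ball as well as in convex domains of finite type and strictly pseudoconvex domains.
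\end{abstract}

\maketitle

\section*{Introduction}

In the unit disc, the products of a function in $\cH^1$ by a function in $\BMOA$ fill out exactly the Hardy-Orlicz space associated with $t/\log(e+t)$, see \cite{BIJZ}. In several variables one looks for sums of products instead, as Coifman, Rochberg and Weiss did for the Hardy space of the ball \cite{CRW}; see \cite{KL,BPS,GP} for other domains. Bonami and Grellier \cite{BG} proved such a theorem for every concave growth function $\Phi$. If
\[
\Psi(t)=\Phi\Big(\frac t{\log(e+t)}\Big),
\]
then each $f\in\cH^\Psi$ is a sum of products $f_jg_j$, with $f_j\in\cH^\Phi$ and $g_j\in\BMOA$, and with control of the norms. From this they deduced which Hankel operators map $\cH^\Phi$ into $\cH^1$.

The difficult step is to write $f$ as a sum of molecules. In \cite{BG} it begins with Orlicz estimates for the radial, admissible, tangential and grand maximal functions. The boundary distribution of $f$ is then decomposed into atoms with many vanishing moments, by the Calder\'on-Zygmund construction of \cite{GL,GP}, and the atoms are projected back on holomorphic functions. The later treatments of molecular decomposition and duality that we know of also go through atoms, see \cite{ST} and, in the half-plane, \cite{DFS}.

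Our purpose is to replace this chain by one observation. Put
\[
v=\log(1+|f|^2/\lambda^2).
\]
On the set where $\lambda<|f|\le2\lambda$ we have both $v\ge\log2$ and $\Delta v\gtrsim|\nabla f|^2/\lambda^2$. The first inequality allows us to cover the set by tents, using Vitali's lemma. The second bounds the energy of $f$ on the set, using Green's formula. These are the two estimates needed to cut a reproducing formula for $f$ into molecules. The only maximal inequality involved is the classical one in $L^2$. There is no Whitney covering and no moment condition, and a small lower type only requires a large exponent in the kernel.

Let us say what is borrowed. Cutting a reproducing formula into pieces carried by tents is an idea of Calder\'on \cite{Ca}; see also Wilson \cite{Wi}, the tent spaces of \cite{CMS} and, for holomorphic Hardy spaces, Dafni \cite{Da}. In that method one cuts along the level sets of a maximal function or of an area function. We cut along those of $|f|$ itself, so that we need neither the area theorem nor Green's formula on sawtooth regions. The use of $\Delta\log(1+|f|^2)$ is familiar from the Ahlfors-Shimizu characteristic, and is close to the Hardy-Stein identity. The last step, division of a molecule by a logarithm, is that of \cite{BG}. A logarithm with an adjustable coefficient, as here, is used for Bergman-Orlicz spaces in \cite{BBT}.

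The proof for the ball occupies Sections \ref{level}, \ref{molecules} and \ref{factor}. We then recover the application to Hankel operators in the ball. The last section extends the factorization theorem to the other domains of \cite{BG}.

We write $a\lesssim b$ when $a\le Cb$, and $a\approx b$ when also $b\lesssim a$. In the statements, constants depend only on the domain, the growth function and the fixed exponents.

\section{Statements of results}

\subsection{Growth functions and Hardy-Orlicz spaces}

\begin{defn}
Let $0<p\le1$. A growth function of order $p$ is a homeomorphism $\Phi$ of $[0,\infty)$ such that $\Phi(t)/t$ is non-increasing and $\Phi(st)\lesssim s^p\Phi(t)$ for $0<s\le1$, $t>0$.
\end{defn}

Such a function is subadditive. Since $\Phi(t)\le\Phi(\lambda)\max(1,t/\lambda)$, it satisfies
\begin{equation}\label{quad}
\Phi(t)\le\Phi(\lambda)\,(1+t^2/\lambda^2)\qquad(t\ge0,\ \lambda>0).
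\end{equation}
The function $\Phi(t/\log(e+t))$ is a growth function of every order $q<p$.

Let $\bB$ be the unit ball of $\bC^n$, $\bS$ its boundary and $\sigma$ the normalized measure on $\bS$. The space $\cH^\Phi$ consists of the holomorphic functions for which
\[
\|f\|_\Phi:=\sup_{t<1}\int_\bS\Phi(|f(t\xi)|)\,d\sigma(\xi)<\infty,
\]
with the distance $\|f-g\|_\Phi$. We denote by $S(z,w)=(1-\langle z,w\rangle)^{-n}$ the Szeg\H o kernel and by $P_S$ the Szeg\H o projection.

\subsection{Balls, tents and molecules}

Put $\delta(z)=1-|z|^2$ and $d(z,w)=|1-\langle z,w\rangle|$. Then $\sqrt d$ satisfies the triangle inequality on $\overline\bB$, and $d(t\xi,\zeta)\approx1-t+d(\xi,\zeta)$ for $\xi,\zeta\in\bS$, see \cite[Chapter 5]{Ru}. To a ball $B=B(\zeta,r)=\{\xi\in\bS:d(\xi,\zeta)<r\}$ we attach a tent and a weight,
\[
\widehat B=\{z\in\bB:d(z,\zeta)<r\},\qquad W_B(z)=1+d(z,\zeta)/r,
\]
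and we write $\lambda B=B(\zeta,\lambda r)$. Radii are bounded by a fixed large constant, so that $\bS$ is itself a ball and $\sigma(B)\approx r^n$. The tent has volume $\lesssim r\sigma(B)$, and $\delta\lesssim r$ on it. Summation over dyadic shells gives
\begin{equation}\label{shell}
\int_\bS W_B^{-s}\,d\sigma\lesssim\sigma(B)\qquad(s>n).
\end{equation}
For $g\in\cH^2$, the norm $\|g\|_{\BMOA}$ is the sum of $\|g\|_2$ and of the supremum of the quadratic mean oscillations of $g$ over all balls.

\begin{defn}
Let $L>0$ and $\omega(\xi)=1+(d(\xi,\zeta)/r)^{L+n}$. For a continuous function $A$ on $\bB$, set
\[
\|A\|_{\mol(B,L)}^2=\sup_{t<1}\frac1{\sigma(B)}\int_\bS|A(t\xi)|^2\omega(\xi)\,d\sigma(\xi).
\]
A molecule of order $L$ associated with $B$ is a function of $\cH^2$ for which this quantity is finite.
\end{defn}

Let $L_p=2n(1/p-1)$. We shall use two properties of $\omega$, the second of which follows from \eqref{shell}:
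\begin{equation}\label{omega}
1\le\omega\lesssim W_B^{L+n},\qquad
\int_\bS\omega^{-p/(2-p)}\,d\sigma\lesssim\sigma(B)\quad\text{if }L>L_p.
\end{equation}

\subsection{Decomposition, factorization and Hankel operators}

The next three statements correspond to Theorems 1.11 and 1.19 and Corollary 1.20 in the arXiv version of \cite{BG}. The second is the main one.

\begin{thm}\label{mol}
Let $\Psi$ be any growth function of order $q$, and let $L>L_q$. Every $f\in\cH^\Psi$ is the sum, pointwise and in $\cH^\Psi$, of molecules $A_j$ associated with balls $B_j$, such that
\[
\|f\|_\Psi\approx\sum_j\sigma(B_j)\Psi\big(\|A_j\|_{\mol(B_j,L)}\big)
\approx\sum_j\sigma(B_j)\Psi\big(\|W_{B_j}A_j\|_{\mol(B_j,L)}\big).
\]
\end{thm}

\begin{thm}\label{main}
Let $\Phi$ be a growth function of order $p$, let $\Psi(t)=\Phi(t/\log(e+t))$, and let $L>L_p$. Every $f\in\cH^\Psi$ can be written as
\[
f=\sum_jf_jg_j,
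\]
with convergence in $\cH^\Psi$, where $\|g_j\|_{\BMOA}\le1$ and $f_j\in\cH^\Phi$ is a molecule of order $L$ associated with a ball $B_j$. When $\|f\|_\Psi\le1$, we have moreover
\begin{equation}\label{mainest}
\sum_j\sigma(B_j)\Phi\big(\|f_j\|_{\mol(B_j,L)}\big)\approx\|f\|_\Psi,
\qquad\sum_j\|f_j\|_\Phi\lesssim\|f\|_\Psi.
\end{equation}
\end{thm}

For $b,f\in\cH^2$, let $h_b(f)=P_S(b\bar f)$. To describe the symbols, fix an integer $N>L_p-1$ and a small $r_0>0$. Let $\cP_N(\zeta)$ be the space of polynomials of degree at most $N$ in the real tangential coordinates at $\zeta$. For $\zeta=(1,0,\dots,0)$ these coordinates are $\operatorname{Im}\xi_1$ and the real and imaginary parts of $\xi'=(\xi_2,\dots,\xi_n)$. Put $\varrho(t)=1/(t\Psi^{-1}(1/t))$. We say that $b\in\cH^2$ belongs to $\BMOA(\varrho)$ if
\[
\inf_{Q\in\cP_N(\zeta)}\Big(\frac1{\sigma(B)}\int_B|b-Q|^2d\sigma\Big)^{1/2}\le C_b\,\varrho(\sigma(B))
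\]
for all $B=B(\zeta,r)$ with $r<r_0$. (The square root, which is needed, is not printed in \cite{BG}.)

\begin{cor}\label{hankel}
With $\Phi$ and $\Psi$ as in Theorem \ref{main}, the following conditions on $b\in\cH^2$ are equivalent:
\begin{enumerate}
\item[(i)] $h_b$ extends continuously from $\cH^\Phi$ to $\cH^1$;
\item[(ii)] $f\mapsto\langle f,b\rangle$ extends continuously to $\cH^\Psi$;
\item[(iii)] $b\in\BMOA(\varrho)$.
\end{enumerate}
\end{cor}

\section{Level sets of holomorphic functions}\label{level}

For $v\ge0$ on $\bB$, write
\[
v^+(\xi)=\sup_{t<1}v(t\xi),\qquad[v]=\liminf_{t\to1}\int_\bS v(t\xi)\,d\sigma(\xi).
\]
We use two classical inequalities for smooth subharmonic functions $v\ge0$:
\begin{equation}\label{classical}
\int_\bB\delta\,\Delta v\,dV\lesssim[v],\qquad\int_\bS(v^+)^2d\sigma\lesssim[v^2].
\end{equation}
The first is Green's formula, the Green function with pole at $0$ being $\gtrsim\delta$. The second is the Hardy-Littlewood theorem in $L^2$, applied to the least harmonic majorant of $v$.

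\begin{lem}\label{cover}
Let $v\ge0$ be smooth and plurisubharmonic. The set $\{v\ge\log2\}$ is covered by countably many tents $\widehat B_i$ with $\sum_i\sigma(B_i)\lesssim[v^2]$.
\end{lem}

\begin{proof}
Consider the polydisc centered at $z$ with radius $c\delta(z)$ in the complex normal direction and $c\delta(z)^{1/2}$ in the other directions. It lies in the tent over a ball $B$ of radius $r\approx\delta(z)$, and has volume $\approx r\sigma(B)$. We apply the mean value inequality on this polydisc and integrate in polar coordinates. With $B_z=CB$, we get
\[
z\in\widehat B_z,\qquad v(z)\lesssim\frac1{\sigma(B_z)}\int_{B_z}v^+d\sigma.
\]
If $v(z)\ge\log2$, the Schwarz inequality gives $\sigma(B_z)\lesssim\int_{B_z}(v^+)^2d\sigma$. Vitali's lemma selects disjoint balls among these, in such a way that each $B_z$ meets a selected ball of at least half its radius. By \eqref{classical}, their total measure is $\lesssim[v^2]$. After dilation by a fixed factor, their tents contain all the $\widehat B_z$.
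\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{cut}
Let $\Psi$ be a growth function of order $q$ and $f\in\cH^\Psi$. The set $\{f\ne0\}$ has a countable partition into Borel sets $E_j\subset\widehat B_j$ such that
\[
\sum_j\sigma(B_j)\Psi(\mu_j)\lesssim\|f\|_\Psi,\qquad\text{where}\quad
\mu_j^2=\frac1{\sigma(B_j)}\int_{E_j}\big(|f|^2+|\nabla f|^2\big)\,\delta\,dV.
\]
\end{prop}

\begin{proof}
For $k\in\mathbb Z$, let $F_k=\{2^k<|f|\le2^{k+1}\}$ and $v_k=\log(1+4^{-k}|f|^2)$. The function $v_k$ is plurisubharmonic, and on $F_k$ we have
\[
v_k\ge\log2,\qquad
\Delta v_k=\frac{4^{1-k}\sum_i|\partial_if|^2}{(1+4^{-k}|f|^2)^2}\gtrsim4^{-k}|\nabla f|^2.
\]
Cover $F_k$ by the tents $\widehat B_{k,i}$ that Lemma \ref{cover} gives for $v_k$, and assign each point to the first tent containing it. This partitions $F_k$ into sets $E_{k,i}$. By \eqref{quad} with $\lambda=2^k$, and then \eqref{classical},
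\begin{align*}
\sum_i\sigma(B_{k,i})\Psi(\mu_{k,i})
&\le\Psi(2^k)\sum_i\sigma(B_{k,i})\big(1+4^{-k}\mu_{k,i}^2\big)\\
&\lesssim\Psi(2^k)\Big(\sum_i\sigma(B_{k,i})+\int_{F_k}\delta\,\Delta v_k\,dV\Big)\\
&\lesssim\Psi(2^k)\,[v_k^2+v_k].
\end{align*}
It remains to sum over $k$. Consider a point where $|f|=s>0$. If $2^k\ge s$, then $\Psi(2^k)\le(2^k/s)\Psi(s)$ and $v_k^2+v_k\lesssim(s/2^k)^2$. If $2^k<s$, then $\Psi(2^k)\lesssim(2^k/s)^q\Psi(s)$ and $v_k^2+v_k\lesssim(s/2^k)^{q/2}$. Adding two geometric series, we find
\[
\sum_k\Psi(2^k)(v_k^2+v_k)\lesssim\Psi(|f|).
\]
We integrate on spheres and conclude by Fatou's lemma.
\end{proof}

\section{Proof of the molecular decomposition}\label{molecules}

We begin with the easy direction.

\begin{lem}\label{easy}
Let $\Phi$ be a growth function of order $p$ and $L>L_p$. Every molecule satisfies $\|A\|_\Phi\lesssim\sigma(B)\Phi(\|A\|_{\mol(B,L)})$.
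\end{lem}

\begin{proof}
Let $\mu=\|A\|_{\mol(B,L)}>0$. Inequality \eqref{quad} with $\lambda=\mu\,\omega(\xi)^{-1/(2-p)}$ gives
\[
\Phi(|A(t\xi)|)\lesssim\Phi(\mu)\Big(\omega(\xi)^{-p/(2-p)}+\mu^{-2}|A(t\xi)|^2\omega(\xi)\Big).
\]
Integrate and use \eqref{omega}.
\end{proof}

We now set up the reproducing formula. Let $m\ge1$ be an integer. The first inequality in \eqref{classical} for $v=|h|^2$, together with Cauchy's estimates, gives the Littlewood-Paley inequality
\begin{equation}\label{LP}
\int_\bB|\nabla^kh|^2\delta^{2m-1}dV\lesssim\|h\|_2^2\qquad(h\in\cH^2,\ 0\le k\le m).
\end{equation}
Let $R=\sum z_i\partial_i$. The operator $I+R/s$ maps $(1-\langle z,w\rangle)^{-s}$ to $(1-\langle z,w\rangle)^{-s-1}$. Put $\Lambda=\prod_{s=n}^{n+m-1}(I+R/s)$ and
\begin{equation}\label{T}
Tu(z)=\int_\bB u(w)\,\overline{\Lambda_wS(w,z)}\,\delta(w)^mdV(w)
=\int_\bB\frac{u(w)\,\delta(w)^m\,dV(w)}{(1-\langle z,w\rangle)^{n+m}}.
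\end{equation}
Recall that, for a suitable constant $c_m$, the kernel $c_m\delta(w)^m(1-\langle z,w\rangle)^{-n-m-1}$ reproduces the holomorphic functions of $L^1(\delta^mdV)$, see \cite[Theorem 2.2]{Zh}. With $D=c_m(I+R/(n+m))$, this says that $DTu=u$ for such functions. Now $D$ is injective on holomorphic functions, as one sees on Taylor series. Therefore
\begin{equation}\label{repro}
f=T(Df)\qquad\text{if $f$ is holomorphic and }Df\in L^1(\delta^mdV).
\end{equation}

\begin{lem}\label{piece}
The operator $T$ is bounded from $L^2(\delta\,dV)$ to $\cH^2$. If $2m>L+2n+2$ and $u$ vanishes outside $\widehat B$, then
\[
\|W_B\,Tu\|_{\mol(B,L)}^2\lesssim\frac1{\sigma(B)}\int_\bB|u|^2\delta\,dV.
\]
\end{lem}

\begin{proof}
Write $\|u\|$ for the norm in $L^2(\delta\,dV)$. For $u$ of compact support and $h\in\cH^2$, Fubini's theorem gives
\begin{equation}\label{adjoint}
\langle Tu,h\rangle=\int_\bB u\,\overline{\Lambda h}\,\delta^mdV.
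\end{equation}
By \eqref{LP}, we get $\|Tu\|_2\lesssim\|u\|$. Both facts extend to all $u$ by density.

Let $z=t\xi$, and note that $\omega(\xi)W_B(z)^2\lesssim W_B(z)^{L+n+2}$. Fix a large constant $K$. The bound just proved takes care of the points where $W_B(z)\le K$. At the other points, $d(z,w)\approx rW_B(z)$ for all $w\in\widehat B$, whence
\begin{equation}\label{far}
|\Lambda_wS(w,z)|\lesssim(rW_B(z))^{-m}\sigma(B)^{-1}.
\end{equation}
Since $\int_{\widehat B}\delta^{2m-1}dV\lesssim r^{2m}\sigma(B)$, the Schwarz inequality yields
\[
|Tu(z)|^2\lesssim\|u\|^2\sigma(B)^{-1}W_B(z)^{-2m}.
\]
As $W_B(z)\gtrsim W_B(\xi)$, we conclude by \eqref{shell} with $s=2m-L-n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mol}]
Let $f\ne0$. Since $\Psi(t)\gtrsim t^q$ for $t\ge1$, we have $f\in\cH^q$. The mean value inequality on Euclidean balls and Cauchy's estimates then give $|f|+|\nabla f|=O(\delta^{-2n/q})$. Choose $m\ge2n/q$ with $2m>L+2n+2$. With the sets of Proposition \ref{cut}, put
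\[
A_j=T(\mathbf 1_{E_j}Df).
\]
The zero set of $f$ has measure zero, so $f=\sum A_j$ pointwise, by \eqref{repro} and dominated convergence. Lemma \ref{piece} shows that $\|W_{B_j}A_j\|_{\mol(B_j,L)}\lesssim\mu_j$. Using subadditivity, Lemma \ref{easy} and Proposition \ref{cut}, we obtain
\begin{align*}
\|f\|_\Psi&\le\sum_j\|A_j\|_\Psi\lesssim\sum_j\sigma(B_j)\Psi\big(\|A_j\|_{\mol(B_j,L)}\big)\\
&\le\sum_j\sigma(B_j)\Psi\big(\|W_{B_j}A_j\|_{\mol(B_j,L)}\big)
\lesssim\sum_j\sigma(B_j)\Psi(\mu_j)\lesssim\|f\|_\Psi.
\end{align*}
Finally, $\|f-\sum_{j\le J}A_j\|_\Psi\le\sum_{j>J}\|A_j\|_\Psi$ tends to $0$.
\end{proof}

\section{Factorization and Hankel operators}

\subsection{Proof of the factorization theorem}\label{factor}

\begin{lem}\label{log}
Let $B=B(\zeta,r)$ and $\ell_B=\log(e+1/r)$. There is a holomorphic function $g_B$ such that
\[
|g_B|\ge1,\qquad\ell_B/W_B\lesssim|g_B|\lesssim\ell_B,\qquad\|g_B\|_{\BMOA}\lesssim1.
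\]
\end{lem}

\begin{proof}
Take $g_B(z)=C-\log(r+1-\langle z,\zeta\rangle)$ with $C$ large. Since $1-\langle z,\zeta\rangle$ has positive real part,
\begin{equation}\label{glog}
\operatorname{Re}g_B\ge1,\qquad g_B(z)=-\log\big(r+d(z,\zeta)\big)+O(1).
\end{equation}
Hence $|g_B|\lesssim\ell_B$ and $\ell_B\le|g_B|+\log W_B+O(1)\lesssim|g_B|W_B$.

Let $B'=B(\zeta',r')$. If $r+d(\zeta',\zeta)\ge Kr'$ with $K$ large, then \eqref{glog} shows that $g_B$ is within $O(1)$ of a constant on $B'$. Otherwise $B'\subset B(\zeta,K'r')$, and on $B'$ we have
\[
|g_B+\log r'|\lesssim1+\log^+\big(r'/d(\cdot,\zeta)\big).
\]
The right side has bounded quadratic mean on $B'$, because $\sigma(B(\zeta,2^{-k}r'))\lesssim2^{-k}\sigma(B')$. The same computation with $r'\approx1$ bounds $\|g_B\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After multiplying $f$ by a constant, we may assume that $\|f\|_\Psi\le1$. Choose $q<p$ with $L>L_q$. Write $f=\sum A_j$ as in Theorem \ref{mol}, discarding zero terms, and put
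\[
\nu_j=\ell_{B_j}\,\|A_j/g_{B_j}\|_{\mol(B_j,L)}.
\]
By Lemma \ref{log}, $\|A_j\|_{\mol(B_j,L)}\lesssim\nu_j\lesssim\|W_{B_j}A_j\|_{\mol(B_j,L)}$. Therefore
\begin{equation}\label{nu}
\sum_j\sigma(B_j)\Psi(\nu_j)\approx\|f\|_\Psi\le1.
\end{equation}
In particular $\nu_j\lesssim\sigma(B_j)^{-1/q}$, so that $\log(e+\nu_j)\lesssim\ell_{B_j}$. Set
\[
g_j=c\,\frac{\log(e+\nu_j)}{\ell_{B_j}}\,g_{B_j},\qquad f_j=\frac{A_j}{g_j}.
\]
For a small fixed $c>0$ we have $\|g_j\|_{\BMOA}\le1$. The function $f_j$ belongs to $\cH^2$, and
\[
\Phi\big(\|f_j\|_{\mol(B_j,L)}\big)=\Phi\Big(\frac{\nu_j}{c\log(e+\nu_j)}\Big)\approx\Psi(\nu_j).
\]
So \eqref{nu} is the first estimate in \eqref{mainest}. The second follows from Lemma \ref{easy}.
\end{proof}

\subsection{Application to Hankel operators}

We now prove Corollary \ref{hankel}. The equivalence of (i) and (ii) is obtained as in \cite{BG}, from the duality $(\cH^1)'=\BMOA$ of \cite{CRW} and the John-Nirenberg inequality. Note that $\cH^2$ is dense in $\cH^\Phi$ and $\cH^\Psi$ by Theorem \ref{mol}. Constants may now depend on $b$. We write $\lambda_B=\Psi^{-1}(1/\sigma(B))$ and $\varrho_B=\varrho(\sigma(B))=1/(\sigma(B)\lambda_B)$, and we fix $q<p$ and $L$ with $L_q<L<N+1$.

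\smallskip
(i)$\Rightarrow$(ii). Let $f\in\cH^2$ with $\|f\|_\Psi\le1$. Then $Df\in L^2(\delta\,dV)$, so the series $\sum A_j=\sum f_jg_j$ converges in $\cH^2$ by Lemma \ref{piece}. With $s_j=\|f_j\|_\Phi$ we have $\|f_j/s_j\|_\Phi\le\max(1,s_j)\lesssim1$, hence $\|h_bf_j\|_1\lesssim s_j$. Thus
\[
|\langle b,f\rangle|\le\sum_j|\langle h_bf_j,g_j\rangle|\lesssim\sum_js_j\lesssim1.
\]

(ii)$\Rightarrow$(i). Let $f\in\cH^2$ with $\|f\|_\Phi\le1$, let $|\varphi|\le1$ on $\bS$, and let $t<1$. Then
\[
\int_\bS h_bf(t\xi)\,\overline{\varphi(\xi)}\,d\sigma(\xi)=\langle b,fg\rangle,\qquad g(z)=P_S\varphi(tz).
\]
By duality $\|g\|_{\BMOA}\lesssim1$, so $e^{c|g|}$ has bounded means on spheres for a fixed $c>0$. For $x,y\ge0$ we have $xy/\log(e+xy)\le x+e^y$, as one sees by comparing $y$ with $\log(e+xy)$. Hence $\Psi(xy)\le\Phi(x)+\Phi(1)e^y$. It follows that $\|cfg\|_\Psi\lesssim1$, and so $\|h_bf\|_1\lesssim1$.

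\smallskip
(ii)$\Rightarrow$(iii). We may take $\zeta=(1,0,\dots,0)$. Let $a\in L^2(B)$ be orthogonal to $\cP_N(\zeta)$, with $\|a\|_2=\sigma(B)^{1/2}\lambda_B$. Suppose that $s=d(z,\zeta)\ge Kr$ with $K$ large. In the coordinates $(\operatorname{Im}\xi_1/s,\ \xi'/\sqrt s)$, the ball $B$ lies within $C(r/s)^{1/2}$ of the origin. The derivatives of $s^nS(z,\cdot)$ are uniformly bounded there, since $|z'|^2\le2s$. Taylor's formula gives
\[
|P_Sa(z)|\lesssim\lambda_B\,(r/s)^{n+(N+1)/2}.
\]
Together with $\|P_Sa\|_2\le\|a\|_2$ and \eqref{shell}, this shows that $\|P_Sa\|_{\mol(B,L)}\lesssim\lambda_B$. By Lemma \ref{easy} and (ii), $|\langle a,b\rangle|=|\langle P_Sa,b\rangle|\lesssim1$. Taking the supremum over $a$ gives (iii).

\smallskip
(iii)$\Rightarrow$(ii). We claim that, for $m$ large and all balls $B$,
\begin{equation}\label{carleson}
\int_{\widehat B}|\Lambda b|^2\delta^{2m-1}dV\lesssim\sigma(B)\varrho_B^2.
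\end{equation}
Let $Q_k\in\cP_N(\zeta)$ be the best approximation of $b$ in $L^2(2^kB)$ when $2^kr<r_0$, and let $Q_k=0$ otherwise. The lower type of $\Psi$ gives $\varrho_{2^kB}\lesssim2^{kn/q}\varrho_B$. By rescaling, any $Q\in\cP_N(\zeta)$ is bounded by $CW_{2^kB}^N$ times its quadratic mean on $2^kB$. We apply this to the differences $Q_{k+1}-Q_k$ and sum. With $\kappa=N+n/q$, we find that the quadratic mean of $b-Q_0$ on $2^kB$ is $\lesssim2^{\kappa k}\varrho_B$, and that $\|Q_0\|_2\lesssim r^{-\kappa}\varrho_B$.

Take $m>\kappa$ and apply $\Lambda P_S$, whose kernel has modulus $d^{-n-m}$, to
\[
b=(b-Q_0)\mathbf 1_{4B}+(b-Q_0)\mathbf 1_{\bS\setminus4B}+Q_0.
\]
The first term is handled by \eqref{LP}. The image of the second is $O(r^{-m}\varrho_B)$ on $\widehat B$, by summation over shells. So is the image of the third, because $P_SQ_0$ is a polynomial of degree at most $N$. This proves \eqref{carleson}.

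Now let $f\in\cH^2$, with $\|f\|_\Psi$ so small that $\sum\sigma(B_j)\Psi(\mu_j)\le1$ in Proposition \ref{cut}. Then $\mu_j\le\lambda_{B_j}$. By \eqref{adjoint}, \eqref{carleson} and the monotonicity of $\Psi(t)/t$,
\[
|\langle A_j,b\rangle|\lesssim\mu_j/\lambda_{B_j}\le\Psi(\mu_j)/\Psi(\lambda_{B_j})=\sigma(B_j)\Psi(\mu_j).
\]
Summing over $j$ gives $|\langle f,b\rangle|\lesssim1$. \qed

\section{Extension to more general domains}

The class considered in \cite{BG} is that of $H$-domains. These are the smoothly bounded pseudoconvex domains of finite type which, near each boundary point, become convex in suitable holomorphic coordinates. Convex domains of finite type and strictly pseudoconvex domains are examples.

\subsection{Geometry and kernels}

Let $\Omega$ be such a domain. Let $\delta\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the boundary distance near $\partial\Omega$. Let $\pi(z)$ be a nearest boundary point, $d_b$ McNeal's quasi-distance on $\partial\Omega$, and
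\[
d(z,w)=\delta(z)+\delta(w)+d_b(\pi(z),\pi(w)).
\]
Balls, tents and $W_B$ are defined from $d$ as before, and $\sigma$ is the surface measure. The point $t\xi$ is replaced by the point at distance $1-t$ from $\xi$ on the inner normal, for $t$ close to $1$. As in \cite{BG}, molecules are defined with the weight
\[
\omega(\xi)=1+\Big(\frac{d(\xi,\zeta)}r\Big)^L\,\frac{\sigma(B(\zeta,d(\xi,\zeta)))}{\sigma(B)}.
\]
We quote three facts, on the geometry, the Szeg\H o kernel and the support function. These are also the ingredients that \cite[Section 6]{BG} takes from the literature for $H$-domains.

\begin{enumerate}
\item[(H1)] The function $d$ satisfies a quasi-triangle inequality, and $\lambda\lesssim\sigma(\lambda B)/\sigma(B)\lesssim\lambda^n$ for $1\le\lambda\lesssim1/r$. Each $z$ near the boundary is the center of a polydisc of volume $\approx r\sigma(B)$ contained in $\widehat B$, for a ball $B$ of radius $r\approx\delta(z)$. See \cite{Mc,BPS}.
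\item[(H2)] For $z,w\in\Omega$ and $k\ge0$, the Szeg\H o kernel satisfies
\[
|\nabla_w^kS(w,z)|\lesssim d(z,w)^{-k}\,\sigma\big(B(\pi(w),d(z,w))\big)^{-1}.
\]
See \cite{MS,BPS}, and \cite{BS} for strictly pseudoconvex domains.
\item[(H3)] For $\zeta\in\partial\Omega$ there is a function $H_\zeta$, holomorphic and uniformly bounded on a Euclidean ball of fixed radius centered at $\zeta$, such that $\operatorname{Re}H_\zeta\ge0$ and $|H_\zeta|\approx d(\cdot,\zeta)$ on the part of $\overline\Omega$ in this ball. This is the support function of \cite{DF2,DFF}, written in convex coordinates.
\end{enumerate}

\begin{thm}
Theorems \ref{mol} and \ref{main} hold in every smoothly bounded pseudoconvex domain satisfying {\rm(H1)--(H3)}, and thus in $H$-domains.
\end{thm}

\subsection{Proof of the extension}

We go through the places where the ball was used.

\smallskip
\noindent\emph{The weights.} Inequality \eqref{shell} and the first part of \eqref{omega} follow from (H1). Let $V_k=\sigma(2^kB)/\sigma(B)\lesssim2^{kn}$. The $k$-th shell contributes to the integral in \eqref{omega} at most
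\[
C\sigma(B)V_k(2^{kL}V_k)^{-p/(2-p)}\lesssim\sigma(B)\,2^{-kp(L-L_p)/(2-p)},
\]
which is summable.

\smallskip
\noindent\emph{The level sets.} The inequalities \eqref{classical}, and hence \eqref{LP}, hold for the same reasons in every smoothly bounded domain; see \cite[Chapter I]{St} for the potential theory. Near the boundary, (H1) provides the polydiscs of Lemma \ref{cover}. For $z$ in a fixed compact set, subharmonicity gives $v(z)\lesssim\int v^+d\sigma$, and we take $B_z=\partial\Omega$ with a large radius. The proof of Proposition \ref{cut} is unchanged.

\smallskip
\noindent\emph{The reproducing formula.} We integrate by parts in the manner of Bell \cite{Be}. Let $Z$ be a smooth $(1,0)$ vector field on $\overline\Omega$ with $Z\delta=1$ near the boundary. Put
\[
Z'=-Z-\operatorname{div}Z,\qquad Z_k=\frac{Z'}{k+1}+\frac{1-Z\delta}\delta.
\]
For $F\in C^\infty(\overline\Omega)$ and $k\ge0$, the divergence theorem gives
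\[
\int_{\partial\Omega}F\,d\sigma=\int_\Omega Z'F\,dV,\qquad
\int_\Omega F\,\delta^kdV=\int_\Omega(\overline{Z_k}F)\,\delta^{k+1}dV.
\]
Let $f$ and $h$ belong to the space $A^\infty$ of holomorphic functions smooth on $\overline\Omega$, and write $\partial_0f=f$. Since $Z\bar h=0$, we have $Z'(f\bar h)=\sum_{i=0}^n\partial_if\,\overline{a_ih}$, with fixed smooth functions $a_i$. We apply the second identity $m$ times. Since $\bar Z\partial_if=0$, we get
\[
\langle f,h\rangle=\sum_{i=0}^n\int_\Omega\partial_if\,\overline{\Lambda_ih}\,\delta^mdV,
\qquad\Lambda_ih=Z_{m-1}\cdots Z_0(a_ih).
\]
By (H2) we may take $h=S(\cdot,z)$. If $T_i$ is defined by the first integral in \eqref{T}, with $\Lambda_i$ in place of $\Lambda$, this reads
\begin{equation}\label{repro2}
f=\sum_{i=0}^nT_i(\partial_if).
\end{equation}

We need \eqref{repro2} for holomorphic $f=O(\delta^{-\alpha})$, where $\alpha=2n/q$. Take $m\ge\alpha+1$. By Cauchy's estimates, both sides at a given point are continuous for the norm of $L^2(\delta^{2\alpha}dV)$. So it suffices to approximate $f$ in this norm by functions of $A^\infty$. In a convex domain, dilations do this.

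In general the approximation is standard (compare \cite{BB}), and we recall the argument. Let $F_\varepsilon=\sum_l\chi_lf(\cdot+\varepsilon e_l)$. Here $(\chi_l)$ is a finite partition of unity on $\overline\Omega$, and the constant vector $e_l$ points inward on the support of $\chi_l$, or is zero for the interior patch. Then $(\delta+\varepsilon)^\alpha\bar\partial F_\varepsilon$ and $\delta^\alpha(F_\varepsilon-f)$ are uniformly bounded and tend to $0$ pointwise. By \cite{DF1} there is a plurisubharmonic $\rho$ with $-\rho\approx\delta^\gamma$ for some $\gamma>0$. H\"ormander's $L^2$ theorem \cite{Ho}, with the plurisubharmonic weight $-(2\alpha/\gamma)\log(\varepsilon^\gamma-\rho)$, solves $\bar\partial u_\varepsilon=\bar\partial F_\varepsilon$ with $\int|u_\varepsilon|^2(\delta+\varepsilon)^{2\alpha}dV\to0$. The functions $F_\varepsilon-u_\varepsilon$ thus tend to $f$. They belong to the unweighted Bergman space, in which $A^\infty$ is dense \cite{Cat}.

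Lemma \ref{piece} holds for each $T_i$ with the same proof, since $\Lambda_i$ has order $m$ and (H1), (H2) give \eqref{far}. Theorem \ref{mol} follows as before, with $A_j=\sum_iT_i(\mathbf 1_{E_j}\partial_if)$.

\smallskip
\noindent\emph{The logarithm.} Let $\chi$ be a cut-off function of fixed shape, equal to $1$ near $\zeta$ and supported in the Euclidean ball of (H3). The form $\log(r+H_\zeta)\,\bar\partial\chi$ is $\bar\partial$-closed, and bounded in each $C^k(\overline\Omega)$ uniformly in $\zeta$ and $r$. By Kohn's theorem \cite{Ko}, $\bar\partial$ can be solved on $\Omega$ with estimates in any given Sobolev space. The form is therefore equal to $\bar\partial u$, with $u$ uniformly bounded in $C(\overline\Omega)$. The holomorphic function
\[
g_B=C+u-\chi\log(r+H_\zeta)
\]
satisfies \eqref{glog}. The rest of Section \ref{factor} uses only \eqref{glog} and (H1), and Theorem \ref{main} follows. \qed

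\smallskip
For these domains, \cite{BG} states a threshold for $L$ which may be smaller than $L_p$. This case is covered too, because the conclusion of Theorem \ref{main} for one value of $L$ implies it for all smaller positive values. Indeed, the upper bounds in \eqref{mainest} persist when $L$ decreases. The lower bound is restored by adjoining two terms $cg$ and $c(-g)$, associated with the ball $\partial\Omega$, where $g$ is a constant of norm $1$ and $\Phi(c)=\|f\|_\Psi$.

\end{document}
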